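\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Problem}{Problem}

\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\br}{{\rm br}}
\newcommand{\one}{{\bf 1}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\restate}[2]{\medskip\noindent{\bf Theorem \ref{#1}.} {\it #2}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{A short proof of the census threshold on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symbol is broadcast down the $b$-ary tree, passing through an ergodic channel $M$ on every edge. When does the {\em census} of a deep level, that is, the number of occurrences of each symbol there, remember the root? Mossel and Peres proved that it does not if $b|\lam_2(M)|^2<1$. Their proof combines the Kesten--Stigum central limit theorem, a local central limit theorem and a combinatorial lemma on supports.
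\begin{itemize}
\item We prove this theorem from two elementary lemmas, using none of these three ingredients. The proof also gives an exponential rate.
\item With an additional martingale argument, the same lemmas settle the case $b|\lam_2(M)|^2=1$, as conjectured by Mossel and Peres.
\item We give a short proof of their secret-sharing theorem, using a channel with $b+2$ states, the fewest possible.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $M$ be a stochastic matrix, or {\em channel}, on the alphabet $\{1,\ldots,k\}$, and let $T$ be an infinite locally finite tree with root $\rho$. Give the root a label $\sigma_\rho$ and label the other vertices level by level: the children of a vertex labeled $i$ draw their labels independently from row $i$ of $M$. We write $\sigma_n$ for the configuration of labels at level $n$. Its {\em census} is the row vector $c_n$ whose $i$'th entry counts the vertices labeled $i$ at that level.

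The channel is {\em ergodic} if it is irreducible and aperiodic. Its second eigenvalue in order of decreasing modulus is denoted $\lam_2=\lam_2(M)$. The tree in which every vertex has $b$ children is denoted $T_b$, and $D_V$ is total variation distance.

\begin{Definition}
Let $\P^i_n$ and $\P^{(c),i}_n$ be the laws of $\sigma_n$ and $c_n$ when $\sigma_\rho=i$. Reconstruction is {\bf solvable} if $D_V(\P^i_n,\P^j_n)$ stays bounded away from $0$ for some $i,j$. It is {\bf census-solvable} if $D_V(\P^{(c),i}_n,\P^{(c),j}_n)$ does.
\end{Definition}

On $T_b$ both $(\sigma_n)$ and $(c_n)$ are Markov chains, so these distances are non-increasing in $n$.

Census-solvability for $b|\lam_2|^2>1$ goes back to Kesten and Stigum \cite{KS}. Below this bound the full configuration may still remember the root \cite{M01}. Mossel and Peres \cite[Theorem 1.5]{MP} showed that the census never does. (Theorem numbers for \cite{MP} refer to the preprint of July 2001.) Our main purpose is to give a simple proof of their result, in the following quantitative form.

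\begin{Theorem}\label{thm:main}
If $M$ is ergodic and $b|\lam_2|^2<1$, then reconstruction on $T_b$ is not census-solvable. Moreover, for every $\kappa>\max\{\sqrt b\,|\lam_2|,\,1/\sqrt b\}$ and all $i,j$,
\[
D_V(\P^{(c),i}_n,\P^{(c),j}_n)=O(\kappa^n).
\]
\end{Theorem}

Ergodicity is used in the proof in \cite{MP} and is part of the statement in \cite[Theorem 4.1]{M04}. It cannot simply be omitted. For the channel with rows $(1,0)$ and $(1-\lam,\lam)$, where $b^{-1}<\lam<b^{-1/2}$, the label $2$ survives with positive probability if the root carries it, and never appears otherwise.

The only earlier proof we know is the one in \cite{MP}, which is also the one outlined in the survey \cite{M04}. It has three parts. The central limit theorem of \cite{KS} brings two censuses within $o(b^{n/2})$ of each other. A counting argument modulo a power of $b$ shows that the support of the census eventually does not depend on the root. A multidimensional local limit theorem then makes the two censuses equal. Janson and Mossel \cite{JM} found the same threshold for a different problem, reconstruction from very noisy leaves, by contracting a $\chi^2$-type quantity.

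In Section \ref{sec:sub} we keep the plan of \cite{MP}, to come close and then to smooth, but carry out both stages directly. To come close, we pair off equally labeled vertices of two copies of the process, wherever they sit in the level. The noise in the difference of the censuses is then of the order of the square root of the {\em difference}, rather than of the population, so there is no need to identify a limit law. To smooth, we use a single binomial variable. That section is the entire proof of Theorem \ref{thm:main}.

Mossel and Peres conjectured that their theorem extends to equality; see also \cite[Section 4]{M04}. They verified this for Potts models and asymmetric binary channels by a separate reflection coupling. We have found no later treatment of the general case. In Section \ref{sec:crit} we use the lemmas of Section \ref{sec:sub} to prove the conjecture.

\begin{Theorem}\label{thm:crit}
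If $M$ is ergodic and $b|\lam_2|^2\le 1$, then reconstruction on $T_b$ is not census-solvable.
\end{Theorem}

For completeness, Section \ref{sec:super} recalls the second moment argument for the opposite direction \cite[Theorem 1.4]{MP}; nothing there is new. The {\em branching number} $\br(T)$ of \cite{Ly} is the supremum of those $\beta\geq 1$ for which some nonzero flow from $\rho$ to infinity sends at most $\beta^{-n}$ into each vertex of level $n$.

\begin{Theorem}\label{thm:super}
If $\br(T)|\lam_2|^2>1$, then reconstruction on $T$ is solvable. If $b|\lam_2|^2>1$, then reconstruction on $T_b$ is census-solvable.
\end{Theorem}

Thus for ergodic channels, census-solvability on $T_b$ is equivalent to $b|\lam_2|^2>1$.

Another result of \cite{MP}, their Theorem 1.2, gives a channel which hides the root completely on $T_b$ but not on trees of larger degree. It is built from Shamir's secret-sharing scheme \cite{Sh} and has more than $(b+2)^{b+1}$ states. In Section \ref{sec:secret} we obtain it from parities.

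\begin{Theorem}\label{thm:secret}
For every $b\ge2$ there is an ergodic channel with $b+2$ states such that level $2$ of $T_b$ is independent of the root for every initial distribution, while reconstruction on $T_B$ is solvable for all $B\ge16(b+1)^3$.
\end{Theorem}

Section \ref{sec:open} lists two remaining questions.

\section{The census forgets the root when $b|\lam_2|^2<1$}\label{sec:sub}

For $b=1$, Theorem \ref{thm:main} is the convergence theorem for finite Markov chains, so let $b\ge2$. Fix $\ell$ such that all entries of $M^\ell$ are positive; every large $\ell$ qualifies. As observed in \cite{MP}, for $t\geq\ell$ and any root label,
\begin{equation}\label{eq:mono}
\P[\mbox{all of level $t$ is labeled $j$}]>0\qquad\mbox{for every } j.
\end{equation}
Indeed, take a possible trajectory of length $t$ from the root label to $j$, and copy it along every branch.

Put $h=2\ell$ and $N=b^h$. We call level $nh$ {\em generation} $n$, and write $X_n=c_{nh}$. A {\em census of size} $m$ is a vector of $k$ non-negative integers with sum $m$. Let $e_1,\ldots,e_k$ be the unit row vectors, and let $\mu_i$ be the law of $X_1$ when $\sigma_\rho=i$. Its mean is $e_iA$, where $A=NM^h$. Given $X_n=x$, the law of $X_{n+1}$ is the convolution
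\[
\mu^x=\mu_1^{*x(1)}*\cdots*\mu_k^{*x(k)}.
\]
We use $|\cdot|$ for the $\ell^1$ norm of a vector and $\norm{\cdot}$ for that of a signed measure. Two censuses $x,x'$ of equal size differ by $|x-x'|/2$ changes of a single label. Constants $C$, which may vary from line to line, and implied constants do not depend on $n$ or on the censuses involved.

The first lemma says that one label among $m$ has influence $O(m^{-1/2})$ on the next generation. Extracting fair coins from a sum is a classical device, familiar from the Mineka coupling \cite{Mi,Li}. The point here is that two blocks of $\ell$ levels supply a coin for every direction that is needed.

\begin{Lemma}\label{lem:smooth}
For all $i,j$ and every census $w$ of size $m-1$,
\[
\norm{(\mu_i-\mu_j)*\mu^w}\le C/\sqrt m .
\]
\end{Lemma}

\begin{proof}
Let $z=Ne_1$. Call $u=y-b^\ell e_1$ a {\em move} if $y$ is a possible value of $c_\ell$ for some root label. For every label $a$:
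\begin{enumerate}
\item[(i)] Each atom of $\mu_a$ is $z$ plus a sum of $b^\ell$ moves, one for each vertex of level $\ell$.
\item[(ii)] For each move $u$, both $z$ and $z+u$ are atoms of $\mu_a$.
\end{enumerate}
To see (ii), use (\ref{eq:mono}) to give all of level $\ell$ a label from which $y$ is possible. Let one of these vertices produce either $b^\ell e_1$ or $y$, and let each of the others produce $b^\ell e_1$.

Let $\eps$ be the smallest mass of an atom of any $\mu_a$. Let $S$ have law $\mu^w$, so that $S$ is a sum of $m-1$ independent vectors, and fix a move $u\ne0$. By (ii), we may generate each summand as follows: with probability $2\eps$ toss a fair coin to choose between $z$ and $z+u$, and otherwise sample from the remaining part of its law. The number $K$ of coins is ${\rm Bin}(m-1,2\eps)$. Given everything except the outcomes of the coins, $S$ is a constant plus $Ju$, where $J$ is ${\rm Bin}(K,1/2)$. By unimodality, the distance between the laws of $J$ and $J+1$ equals $2^{-K}\binom{K}{\lfloor K/2\rfloor}\le(K+1)^{-1/2}$. Hence
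\[
D_V(S,S+u)\le\E\,(K+1)^{-1/2}\le\Big(\E\frac1{K+1}\Big)^{1/2}\le(2\eps m)^{-1/2}.
\]
By (i) and the triangle inequality, $D_V(S+z',S+z)\le b^\ell(2\eps m)^{-1/2}$ for every atom $z'$ of any $\mu_a$. Averaging over $z'$ shows that both $\mu_i*\mu^w$ and $\mu_j*\mu^w$ are within this distance of the law of $S+z$.
\end{proof}

The second lemma brings two censuses close. Put
\[
\theta=\tfrac12\max_{i,j}|(e_i-e_j)A|,
\]
so that $|(x-x')A|\le\theta|x-x'|$ for censuses $x,x'$ of equal size.

\begin{Lemma}\label{lem:couple}
The chains $(X_n)$ and $(X'_n)$ started from $e_i$ and $e_j$ can be coupled so that $\E|X_n-X'_n|=O(\gamma^n)$ for every $\gamma>\max\{\theta,1\}$.
\end{Lemma}

\begin{proof}
Suppose that $X_n=x$ and $X'_n=x'$. For each label $a$, pair $\min\{x(a),x'(a)\}$ vertices labeled $a$ in the first copy with as many in the second. Let the two vertices of a pair contribute the same census to the next generation, and let the $|x-x'|$ unpaired vertices reproduce independently.

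Then $X_{n+1}-X'_{n+1}$ has conditional mean $(x-x')A$. Each of its $k$ coordinates is a signed sum of $|x-x'|$ independent variables with values in $[0,N]$, and so has standard deviation at most $N\sqrt{|x-x'|}$. By Jensen's inequality, $d_n=\E|X_n-X'_n|$ satisfies
\[
d_{n+1}\le\theta d_n+kN\sqrt{d_n}\le\gamma d_n+C,
\]
where the last step uses $\gamma>\theta$. Since $\gamma>1$, this gives $d_n=O(\gamma^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On row vectors with sum zero, $M$ has spectral radius $|\lam_2|<\kappa/\sqrt b$. We may therefore choose $\ell$ so large that
\[
\theta<N(\kappa/\sqrt b)^h=\kappa^h\sqrt N=:\gamma .
\]
Also $\gamma=(\kappa\sqrt b)^h>1$. Changing one label at a time, Lemma \ref{lem:smooth} gives $\norm{\mu^x-\mu^{x'}}\le CN^{-n/2}|x-x'|$ for censuses of size $N^n$. So, in the coupling of Lemma \ref{lem:couple},
\[
D_V\big(\P^{(c),i}_{(n+1)h},\P^{(c),j}_{(n+1)h}\big)
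\le\E\norm{\mu^{X_n}-\mu^{X'_n}}
\le CN^{-n/2}\gamma^n=C\kappa^{nh}.
\]
Monotonicity extends the bound to all levels. Since $b\geq2$ and $b|\lam_2|^2<1$, we may take $\kappa<1$.
\end{proof}

\section{The census forgets the root at criticality}\label{sec:crit}

\restate{thm:crit}{If $M$ is ergodic and $b|\lam_2|^2\le 1$, then reconstruction on $T_b$ is not census-solvable.}

Again we may assume $b\ge2$. We keep the notation of Section \ref{sec:sub}, with any admissible $\ell$. At criticality the censuses need not come within $o(N^{n/2})$ of each other. We compensate by showing that the influence of one label on the {\em distant} future is $O(N^{-n})$, much less than Lemma \ref{lem:smooth} suggests.

Call a sequence of functions $f_n$, from the censuses of size $N^n$ to $[0,1]$, {\em harmonic} if $f_n(x)=\sum_y\mu^x(y)f_{n+1}(y)$ for all $n$ and $x$. For a census $w$ of size $N^n-1$, let $\nabla f_n(w)$ be the column vector with entries
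\[
f_n(w+e_i)-f_n(w+e_1),\qquad 1\le i\le k.
\]

\begin{Lemma}\label{lem:grad}
If $b|\lam_2|^2\le1$ and $(f_n)$ is harmonic, then $|\nabla f_n(w)|\le CN^{-n}$ for all $n$ and $w$.
\end{Lemma}

\begin{proof}
Fix $n_0$ and a census $w$ of size $N^{n_0}-1$. Start the process at generation $n_0$, from a labeling in which the vertices other than the leftmost have census $w$. All constants below are independent of $n_0$ and $w$. For $n\geq n_0$, let $\E_n$ and $\Var_n$ denote conditioning on the labels up to generation $n$. Let $W_n$ be the census of generation $n$ without its leftmost vertex, and put
\[
G_n=\nabla f_n(W_n),\qquad H_n=\E_nG_{n+1},\qquad g_n=\E\, G_n .
\]
Our goal is to bound $g_{n_0}=\nabla f_{n_0}(w)$.

\step{Step 1: Linearization.}
For censuses $x,x'$ of size $N^n-1$ we have
\begin{equation}\label{eq:second}
|\nabla f_n(x)-\nabla f_n(x')|\le CN^{-n}|x-x'| .
\end{equation}
It suffices to check this for $x=x_0+e_a$ and $x'=x_0+e_{a'}$. The $i$'th entry of the difference is then the integral of $f_{n+1}$ against $(\mu_i-\mu_1)*(\mu_a-\mu_{a'})*\mu^{x_0}$. Split $x_0$ into two censuses of nearly equal size and apply Lemma \ref{lem:smooth} to each. Since $\norm{\cdot}$ is submultiplicative under convolution, (\ref{eq:second}) follows.

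For a vertex $v$ of generation $n$, let $Z_v$ be the census of its descendants in generation $n+1$. For a census $y$ of size $N$, set
\[
\varphi_v(y)=\E_nf_{n+1}(X_{n+1}-Z_v+y).
\]
We claim that
\begin{equation}\label{eq:linear}
\varphi_v(y)-\varphi_v(y')=(y-y')H_n+O(N^{-n}).
\end{equation}
Indeed, pass from $y'$ to $y$ by at most $N$ changes of a single label. Changing $a'$ to $a$ adds $(e_a-e_{a'})\nabla f_{n+1}(x)$ to the value of $f_{n+1}$, where $x$ is the census of all the other labels of generation $n+1$. As $|x-W_{n+1}|\le2N+2$, inequality (\ref{eq:second}) lets us replace $\nabla f_{n+1}(x)$ by $G_{n+1}$ with error $O(N^{-n})$. Summing and applying $\E_n$ gives (\ref{eq:linear}).

\step{Step 2: A recursion.}
Take $v$ leftmost. Then $X_{n+1}-Z_v$ has conditional law $\mu^{W_n}$, so $f_n(W_n+e_i)=\sum_y\mu_i(y)\varphi_v(y)$. Averaging (\ref{eq:linear}) over $y$ with law $\mu_i$ and $y'$ with law $\mu_1$ gives $G_n=\bar AH_n+O(N^{-n})$, where $\bar A$ is the matrix with rows $(e_i-e_1)A$. Thus
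\begin{equation}\label{eq:rec}
g_n=\bar Ag_{n+1}+O(N^{-n}).
\end{equation}
The matrix $\bar A$ annihilates the all-ones column $\one$, and acts as $A$ does on $\mathbb C^k/\mathbb C\one$. Its eigenvalues therefore have modulus at most $N|\lam_2|^h\le\sqrt N$.

\step{Step 3: Decay.}
Let $V_n=\Var_nf_{n+1}(X_{n+1})$. Since $f_n(X_n)$ is a bounded martingale, $\E V_n\to0$. Given generation $n$, the $N^n$ vectors $Z_v$ are independent, and $\varphi_v(Z_v)$ is the conditional expectation of $f_{n+1}(X_{n+1})$ given $Z_v$. Bessel's inequality, applied as in Hoeffding's projection method \cite{Ho}, yields
\[
\sum_v\Var_n\varphi_v(Z_v)\le V_n .
\]
So for some $v$ the summand is at most $N^{-n}V_n$. By (\ref{eq:mono}), $Z_v$ takes each value $Ne_i$ with conditional probability at least $\eps$, the constant from the proof of Lemma \ref{lem:smooth}. For this $v$ and all $i$, it follows that
\[
|\varphi_v(Ne_i)-\varphi_v(Ne_1)|\le CN^{-n/2}\sqrt{V_n}.
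\]
The first entry of $H_n$ is zero, so (\ref{eq:linear}) gives $|H_n|\le CN^{-n/2}\sqrt{V_n}+CN^{-n}$. Taking expectations, we obtain
\begin{equation}\label{eq:decay}
N^{n/2}g_n\to0\qquad\mbox{as }n\to\infty.
\end{equation}

\step{Step 4: Solving the recursion.}
Choose a basis of $\mathbb C^k$ in which $\bar A$ is upper triangular. We show, from the last coordinate to the first, that each coordinate $\xi_n$ of $g_n$ is $O(N^{-n})$ for all $n\ge n_0$. If this is known for the later coordinates, then (\ref{eq:rec}) reads $\xi_n=\alpha\xi_{n+1}+O(N^{-n})$ with $|\alpha|\le\sqrt N$. Iterating $t$ times,
\[
|\xi_n|\le N^{t/2}|\xi_{n+t}|+CN^{-n}\sum_{s<t}N^{-s/2}.
\]
As $t\to\infty$, the first term vanishes by (\ref{eq:decay}) and the sum stays bounded. This completes the induction, and the case $n=n_0$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Suppose that $D_V(\P^{(c),i}_n,\P^{(c),j}_n)\ge\delta>0$ for all $n$. For each $t$ choose a set $U_t$ of censuses with $\P^{(c),i}_{th}(U_t)-\P^{(c),j}_{th}(U_t)\ge\delta$. Consider the probability that the chain started from $X_n=x$ has $X_t\in U_t$. By a diagonal argument, along a subsequence of $t$'s these probabilities converge for all $n$ and all $x$ of size $N^n$. The limits $f_n(x)$ form a harmonic sequence with $f_0(e_i)-f_0(e_j)\ge\delta$.

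Since $M^h$ is positive, $\theta<N$, so Lemma \ref{lem:couple} applies with some $\gamma<N$. Changing one label at a time and using Lemma \ref{lem:grad}, we get
\[
\delta\le\E\big[f_n(X_n)-f_n(X'_n)\big]\le CN^{-n}\,\E|X_n-X'_n|=O\big((\gamma/N)^n\big).
\]
This is a contradiction for large $n$.
\end{proof}

\section{The root is remembered when $\br(T)|\lam_2|^2>1$}\label{sec:super}

We use the martingale of \cite{KS}, weighted by a flow as in \cite{EKPS,MP}.

\begin{proof}[Proof of Theorem \ref{thm:super}]
Write $\lam=\lam_2$ and take a non-constant $\psi$ with $M\psi=\lam\psi$ and $\max_i|\psi(i)|=1$. One exists even if $\lam=1$: the powers of $M$ are bounded, so the eigenvalue $1$ has no non-trivial Jordan block. Choose $\beta>|\lam|^{-2}$ and a unit flow $\omega$ with $\omega(v)\le C\beta^{-|v|}$, where $|v|$ is the level of $v$. Put
\[
S_n=\lam^{-n}\sum_{|v|=n}\omega(v)\psi(\sigma_v).
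\]
Writing $v'$ for the parent of $v$, conservation of flow gives
\[
S_n-S_{n-1}=\lam^{-n}\sum_{|v|=n}\omega(v)\big(\psi(\sigma_v)-\lam\psi(\sigma_{v'})\big).
\]
Given the earlier levels, the terms are independent and centered. So $S_n$ is a martingale with mean $\psi(\sigma_\rho)$, and
\[
\E|S_n-S_{n-1}|^2\le|\lam|^{-2n}\sum_{|v|=n}\omega(v)^2\le C(\beta|\lam|^2)^{-n}.
\]
Hence $\E|S_n|^2\le C$ for every $n$ and every root label. By Cauchy--Schwarz,
\[
|\psi(i)-\psi(j)|^2=\Big|\sum_\sigma S_n(\sigma)\big(\P^i_n(\sigma)-\P^j_n(\sigma)\big)\Big|^2\le 4C\,D_V(\P^i_n,\P^j_n),
\]
which proves solvability. On $T_b$ take $\omega(v)=b^{-|v|}$. Then $S_n$ is a function of $c_n$, and the last display holds for the laws of the census.
\end{proof}

\section{Hiding the root with parities}\label{sec:secret}

\restate{thm:secret}{For every $b\ge2$ there is an ergodic channel with $b+2$ states such that level $2$ of $T_b$ is independent of the root for every initial distribution, while reconstruction on $T_B$ is solvable for all $B\ge16(b+1)^3$.}

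The idea of letting each child read one random share of a secret comes from \cite{MP}, as does the recursive estimator. We use the standard sharing of a bit as the parity of $b+1$ bits, and record only the number of ones. For related small channels with $\lam_2=0$, see \cite{M01,KM}.

\begin{Definition}
Let $r=b+1$. For $s\in\{0,1\}$, let $\nu_s$ be the law of the number of ones in a uniform string of $r$ bits with parity $s$. The {\bf parity channel} has states $0,\ldots,r$, and its row $i$ is
\[
\frac ir\,\nu_1+\Big(1-\frac ir\Big)\nu_0 .
\]
\end{Definition}

\begin{proof}[Proof of Theorem \ref{thm:secret}]
Rows $1$ and $2$ of the parity channel are positive, and every row charges state $1$ or state $2$. Hence $M^2$ is positive and $M$ is ergodic.

Generate the label of each vertex $v$ at level $1$ of $T_b$ by choosing its parity $s_v$, then a uniform string with that parity, and counting the ones. A child of $v$ can obtain its own parity $s$ by reading a uniformly chosen position of this string, and then draw its label from $\nu_s$. The $b$ children read at most $b$ of the $b+1$ positions, and any $b$ bits of the string are independent and fair, whatever $s_v$ is. So, given $\sigma_\rho$ and all the $s_v$, the $b$ sibling groups at level $2$ are independent, with a law that does not depend on the conditioning. This proves the first claim.

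On $T_B$, estimate labels upwards from the known level $n$. If a fraction $p$ of the children of a vertex have odd estimates, estimate its label by an integer nearest to $rp$. Let $\eta=1/(4r)$. We show by induction that each estimate is wrong with probability at most $\eta$, whatever the true label.

Given that a vertex has label $i$, the estimates at its children are i.i.d., and by induction each is odd with probability within $\eta$ of $i/r$. By Chebyshev's inequality, $p$ deviates from its mean by $\eta$ or more with probability at most $1/(4B\eta^2)\le\eta$. Otherwise $|rp-i|<2r\eta=1/2$, and the estimate is correct. Thus $D_V(\P^i_n,\P^j_n)\ge1-2\eta$ for all $n$ and all $i\ne j$.
\end{proof}

\noindent{\bf Remark.} Fewer states cannot suffice. Suppose that $M$ has at most $b+1$ distinct rows, and let $p_i(q)$ be the probability of moving from $i$ to a state whose row is $q$. Given $\sigma_\rho=i$, the sibling groups at level $2$ of $T_B$ are i.i.d.\ with law $\sum_qp_i(q)\,q^{\otimes B}$. The measures $q^{\otimes b}$ are linearly independent, a fact familiar from mixture models \cite{VS}. (Given $q$, choose for each other row a function with mean zero under that row but not under $q$, and multiply these functions, evaluated at distinct coordinates.) So if level $2$ of $T_b$ is independent of the root, then $p_i$ does not depend on $i$, and level $2$ of every $T_B$ is independent of the root.

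\section{Remaining questions}\label{sec:open}

The proof of Theorem \ref{thm:crit} passes to a limit and gives no rate.

\begin{Problem}
How fast does $D_V(\P^{(c),i}_n,\P^{(c),j}_n)$ decay when $b|\lam_2|^2=1$? Is it always $O(n^{-1/2})$?
\end{Problem}

Lemma \ref{lem:couple} pairs vertices regardless of position, which uses the fact that all vertices of a level have isomorphic subtrees.

\begin{Problem}
For which other trees does $\br(T)|\lam_2|^2<1$ rule out census reconstruction for every ergodic channel?
\end{Problem}

\end{document}
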